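\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Murasugi sums of open books by a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozbagci and Popescu-Pampu proved that, in any dimension, the sum of two pages of open books along an arbitrary patch is again a page, and that the monodromies compose. We give a proof of about one page. The trivial open books of the patch, of the two pages and of their union are realized as hypersurfaces in one manifold, and all four are cut by the graph of one function. The halves agree in pairs as sets, so the gluing that defines the sum becomes the identity map. The monodromies are then inserted away from the cut. The same argument handles Morse open books.
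\end{abstract}

\maketitle

\section{The theorem}

Manifolds and maps are smooth. No orientability or connectedness is assumed. The definitions are those of \cite[\S\S6--7]{OP}, and, as there, corners are always rounded.

An \emph{open book} on a closed manifold $W$ consists of a codimension two submanifold $K$ and a fibration $\theta\colon W\setminus K\to S^1$ that is the angular coordinate on a tube $K\times D^2$. A \emph{page} is the closure $F$ of a fibre, cooriented by $\theta$. The \emph{monodromy} is the first return map to $F$ of a vector field that is positively transverse to the fibres and rotates the discs near $K$. It is the identity near $\partial F$, and is defined up to isotopy relative to $\partial F$.

Let $M_j\subset W_j$ $(j=1,2)$ be compact cooriented hypersurfaces with boundary in closed $(n+1)$-manifolds. Let $P$, the \emph{patch}, be a compact $n$-manifold embedded in both $M_1$ and $M_2$. The set $C_j=\overline{M_j\setminus P}$ meets $P$ in the \emph{attaching region} $A_j=\overline{\partial P\cap\inte M_j}$. The data are \emph{summable} if $A_1\cap A_2=\emptyset$. In that case $M=M_1\cup_PM_2$ is a manifold, covered by the open sets $M_1\setminus A_2$ and $M_2\setminus A_1$, and
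\begin{equation}\label{sets}
M_j=P\cup C_j,\qquad M=M_2\cup C_1=M_1\cup C_2,\qquad C_1\cap C_2=\emptyset .
\end{equation}

Let $T$ be $P\times[0,1]$ with its corners rounded, the face $P=P\times0$ remaining in $\partial T$. Concretely, attach a half-disc to each segment $\{y\}\times[0,1]$, $y\in\partial P$, so that the cross-section of $T$ normal to $\partial P$ is a strip with a rounded end. A \emph{positive thick patch} is an embedding $\tau\colon T\to W_j$ such that
\begin{itemize}
\item $\tau$ is the identity on $P$, and $\tau(T)\cap M_j=P$;
\item along $P$, the image $\tau(T)$ lies on the positive side of $M_j$.
\end{itemize}
Negative thick patches are defined likewise. Choose a positive thick patch $\tau_1$ in $W_1$ and a negative one $\tau_2$ in $W_2$. The \emph{sum} \cite[Definition 7.8]{OP} is the cooriented hypersurface $M=M_1\cup_PM_2$ in
\[
W=\bigl(W_1\setminus\inte\tau_1(T)\bigr)\cup\bigl(W_2\setminus\inte\tau_2(T)\bigr),
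\qquad \tau_1(y)\sim\tau_2(y)\ \text{ for } y\in\partial T .
\]
As for connected sums, the result does not depend on the choices. This is implicit in \cite{OP} and has nothing to do with open books. For completeness it is checked in the appendix.

\begin{theorem}[{Ozbagci--Popescu-Pampu \cite[Theorem 9.3]{OP}}]\label{main}
Suppose that the data are summable and that $M_j\subset W_j$ is a page of an open book with monodromy $\phi_j$, for $j=1,2$. Then $M\subset W$ is a page of an open book with monodromy $\phi_1\circ\phi_2$, where each $\phi_j$ is extended to $M$ by the identity.
\end{theorem}

\subsection*{Earlier proofs}
For surfaces in $S^3$ and a disc $P$, the operation goes back to Murasugi \cite{Mu}. Stallings \cite{St} proved, using fundamental groups, that it preserves fibredness. Gabai \cite{Ga1,Ga2} gave a geometric proof, the converse, and the monodromy formula. Other proofs in dimension three are in \cite{GG}, \cite{Go}, \cite[Theorem 2.17]{Et} and \cite{BG}. Lines \cite{Li} treated simple knots in $S^{2k+1}$, with $P=D^k\times D^k$, by algebraic methods. For further special cases and variants in higher dimensions, see \cite{GPS} and \cite[Lemma 6.2]{LS}.

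The only proof of the general statement that I know of is the one in \cite{OP}, from which recent work \cite{KKKMN} quotes it. That proof blows up the bindings, splits along the pages to obtain ``cylindrical cobordisms'', equips these with ``stiffenings'', and defines a second sum operation on them. Its hardest step \cite[Proposition 9.1]{OP} identifies the second sum with the first. There the neighbourhoods of the bindings are cut into pieces and redistributed, and a union of three products is then recognized as a thick patch. The monodromy formula is obtained by analogy with dimension three.

\subsection*{What is new}
The contribution of this note is the proof. To a domain $F$ in a closed manifold $N$ we associate a copy $B_F\subset N\times\C$ of the trivial open book $\partial(F\times D^2)$. We write down one graph $\operatorname{Im}z=h(x)$ that cuts each of $B_P,B_{M_1},B_{M_2},B_M$ into halves $B_F^\pm$ satisfying
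\[
B_{M_1}=B_M^-\cup B_P^+,\qquad B_{M_2}=B_P^-\cup B_M^+
\]
as subsets of $N\times\C$. The halves $B_P^\pm$ are thick patches, and deleting them leaves the two halves of $B_M$.

So there is no second sum operation and no comparison theorem. No fibrations have to be matched, the binding needs no separate treatment, and the cut creates no corners. The monodromy can be read off at the end. We use only collars, flows and isotopy extension \cite{Hi}, and no result of \cite{OP}.

The idea of placing the two monodromies on opposite half circles and removing complementary half-books comes from the earlier geometric proofs \cite{Ga1,Go,Et,OP}. Giroux and Goodman \cite{GG} also cut along an explicit smooth surface, in a local model for a rectangular patch in dimension three. The model in Section~\ref{model} is standard, and so is the Moser-type flow used in Step~2.

\section{The standard model of an open book}\label{model}

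Fix a smooth nonincreasing function $\lambda\colon[0,3]\to\R$ with
\[
\lambda=1\text{ on }[0,1],\qquad\lambda(2)=0,\qquad\lambda'(2)<0 .
\]
For a compact subset $F$ of a closed Riemannian $n$-manifold $N$, put $r_F=\min\{3,\dist(\cdot,F)\}$. Now let $F$ be a codimension zero submanifold. After scaling up the metric, the outward normal geodesics of length $3$ form a collar $\partial F\times[0,3]$ on which $r_F$ is the second coordinate. Then
\[
B_F=\{(x,z)\in N\times\C:\ |z|^2=\lambda(r_F(x))\}
\]
is a closed smooth hypersurface. It is the union of $F\times S^1$ and $\partial F\times D$, where $D$ is the disc $\{(r,z):0\le r\le 2,\ |z|^2=\lambda(r)\}$. We identify $F$ with $F\times\{1\}$, cooriented by increasing $\arg z$.

Let $\phi$ be a diffeomorphism of $F$ that is the identity near $\partial F$, and let $\zeta\in S^1\setminus\{1\}$. To \emph{twist by $\phi$ at $\zeta$}, cut $F\times S^1$ along $F\times\{\zeta\}$ and reglue so that the circle arriving at $(x,\zeta)$ continues from $(\phi(x),\zeta)$. This turns $F\times S^1$ into a mapping torus, and changes nothing outside $\supp\phi\times\{\zeta\}$. The usual correspondence between open books and mapping tori reads as follows.

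\begin{enumerate}
\item[(a)] \emph{If $B_F$ is twisted at finitely many distinct points, then $F$ is a page of an open book on the result. Its monodromy applies the twists in the order in which they are met going counterclockwise from $1$.}
\item[(b)] \emph{If $F\subset W$ is a page with monodromy $\phi$, then for any $\zeta\neq1$ there is a diffeomorphism from $W$ to $B_F$ twisted by $\phi$ at $\zeta$. It is the identity on $F$ and preserves its coorientation.}
\end{enumerate}

For (a), take $\theta=z/|z|$ and the vector field that rotates $z$. The page $\theta=1$ is $F$ with an external collar. An ambient isotopy shrinks it onto $F$, moving it only within a collar where the monodromy is the identity. For (b), shrink $F$ in the same way to its part outside a thin open tube around the binding. The flow defining $\phi$ identifies the complement of that tube with the mapping torus, and the closed tube is $\partial F\times D$.

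\section{Proof of Theorem \ref{main}}\label{proof}

Embed $M$ in a closed Riemannian $n$-manifold $N$, for example its double. Since $C_1\cap C_2=\emptyset$, there is a smooth $\chi\colon N\to\R$ equal to $1$ near $C_1$ and to $-1$ near $C_2$. We may take $\chi$ constant on each short normal geodesic issuing from $\partial P$: precompose it with a smooth map $N\to N$, $C^0$-close to the identity, that collapses these geodesics. Scale up the metric so that $B_P,B_{M_1},B_{M_2},B_M$ are all defined, ``near'' includes ``within distance $3$'', and ``short'' includes ``of length $3$''. Put
\[
h=3\,\chi\,\exp(-1/r_P),
\]
with the value $0$ on $P$. This function is continuous on $N$ and smooth where $r_P<3$, and
\begin{equation}\label{sign}
h=0\text{ on }P,\qquad h>0\text{ on }M_1\setminus P,\qquad h<0\text{ on }M_2\setminus P .
\end{equation}
Write $z=u+iv$, and cut each of the four hypersurfaces into
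\[
B_F^+=B_F\cap\{v\ge h(x)\},\qquad B_F^-=B_F\cap\{v\le h(x)\}.
\]

\subsection*{Step 1: the halves agree in pairs}
We claim that
\begin{equation}\label{halves}
B_{M_1}^+=B_P^+,\qquad B_{M_2}^+=B_M^+,\qquad
B_{M_2}^-=B_P^-,\qquad B_{M_1}^-=B_M^- .
\end{equation}
Let $F$ be $P$ or $M_2$. By \eqref{sets}, $F'=F\cup C_1$ is $M_1$ or $M$ respectively, and $r_{F'}=\min\{r_F,r_{C_1}\}$. If the equations of $B_F$ and $B_{F'}$ differ at a point $x$, then
\[
r_{C_1}(x)<r_F(x)\le3\qquad\text{and}\qquad 1<r_F(x)\le r_P(x).
\]
Hence $\chi(x)=1$ and $h(x)>3/e>1$. As $|v|\le1$ on both hypersurfaces, neither $B_F^+$ nor $B_{F'}^+$ has a point over $x$. This proves the first two equalities. The other two follow in the same way with $C_2$ in place of $C_1$.

\subsection*{Step 2: the halves of $B_P$ are thick patches}
For $s\in[0,1]$, consider the function $G_s=v-sh$ on $B_P$. We check that $0$ is a regular value. Eliminating $v$, this means that $u^2+s^2h^2-\lambda(r_P)$ has nonzero differential at each of its zeros $(x,u)$. That is clear if $u\ne0$. If $u=0$, then $s^2h^2=\lambda(r_P)$, so $x$ lies in the collar of $P$ at some height $r\in(0,2]$. There $\partial_r\chi=0$, so
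\[
\partial_r\bigl(s^2h^2-\lambda\bigr)=\frac{2s^2h^2}{r^2}-\lambda'(r)=\frac{2\lambda(r)}{r^2}-\lambda'(r)>0 .
\]

Therefore
\[
X_s=\frac{h\,\nabla G_s}{|\nabla G_s|^2+G_s^2}
\]
is a smooth time-dependent vector field on the closed manifold $B_P$, the gradient being taken in $B_P$. Along its trajectories,
\[
\frac{d}{ds}G_s=-h+dG_s(X_s)=-\frac{h\,G_s}{|\nabla G_s|^2+G_s^2}\cdot G_s ,
\]
so the sign of $G_s$ is constant. Thus the time-one map $\psi$ carries $B_P\cap\{\pm v\ge0\}$ onto $B_P^\pm$. It fixes $P\times S^1$ pointwise, because $h=0$ there.

The half $B_P\cap\{v\ge0\}$ is $P\times(\text{a semicircle})$ with a half of $D$ attached over each point of $\partial P$. In other words, it is $T$. Define
\[
\tau_1(x,z)=\psi(x,z),\qquad \tau_2(x,z)=\psi(x,\bar z)\qquad\text{for }(x,z)\in T .
\]
By \eqref{halves}, these embed $T$ onto $B_{M_1}^+$ and $B_{M_2}^-$ respectively. By \eqref{sign}, the first image meets $M_1$, and the second meets $M_2$, exactly in $P$. Since $\psi$ fixes $P\times S^1$, the map $\tau_1$ is a positive thick patch in $B_{M_1}$ and $\tau_2$ is a negative one in $B_{M_2}$. Moreover $\tau_1=\tau_2$ on $\partial T$, where $z$ is real.

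\subsection*{Step 3: inserting the monodromies}
By (b), we may assume that $W_1$ is $B_{M_1}$ twisted by $\phi_1$ at $-i$, and that $W_2$ is $B_{M_2}$ twisted by $\phi_2$ at $i$. By \eqref{sign},
\[
M_1\times\{-i\}\subset\{v<h\},\qquad M_2\times\{i\}\subset\{v>h\}.
\]
So the twist in $W_j$ is disjoint from $\tau_j(T)$, and we may use $\tau_1,\tau_2$ to form the sum. By \eqref{halves},
\begin{align*}
W_1\setminus\inte\tau_1(T)&=B_M^-\ \text{ twisted by $\phi_1$ at $-i$},\\
W_2\setminus\inte\tau_2(T)&=B_M^+\ \text{ twisted by $\phi_2$ at $i$},
\end{align*}
and the gluing map is the identity of their common boundary. Hence $W$ is $B_M$ twisted by $\phi_2$ at $i$ and by $\phi_1$ at $-i$, and the summed hypersurface is $(M_1\cup M_2)\times\{1\}=M$. By (a), it is a page with monodromy $\phi_1\circ\phi_2$. \qed

\medskip
To picture the proof, let $P$ be an interval, which $M_1$ prolongs to the right and $M_2$ to the left. The $B_F$ are four sausage-shaped spheres in $\R\times\C$. The cut is horizontal over $P$, rises on the right and falls on the left. The part of a sausage above the cut does not depend on how far the sausage extends to the right. The part below does not depend on how far it extends to the left.

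\section{Morse open books}

A \emph{Morse open book} is defined like an open book, except that $\theta$ may have nondegenerate critical points. A page is \emph{regular} if it contains none of them. The same cut proves the extension given in \cite[Theorem 9.7]{OP}.

\begin{theorem}
If the data are summable and each $M_j\subset W_j$ is a regular page of a Morse open book, then so is $M\subset W$. The critical points of the new Morse open book are those of the two summands, with isomorphic germs.
\end{theorem}

\begin{proof}
Let $F$ be the regular page $\theta=1$ of a Morse open book, and let $E$ be the complement of a thin open tube around the binding. Let $J\subset S^1\setminus\{1\}$ be a closed arc. Choose a diffeomorphism $\rho$ of $S^1$, equal to the identity near $1$, that moves all critical values into $\inte J$. Since $\rho$ extends over $D^2$, we may use $\rho\theta$ as the angle on the boundary of the tube. Over $S^1\setminus\inte J$, a flow trivializes $\rho\theta|_E$, as in (b). So the ambient manifold is $B_F$ with the block $F\times J$ replaced by $E\cap(\rho\theta)^{-1}(J)$, and $\rho\theta$ extends $z/|z|$ smoothly over the new block.

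Apply this to $M_1$ with an arc $J_1\subset\{v<0\}$, and to $M_2$ with an arc $J_2\subset\{v>0\}$. By \eqref{sign}, $M_1\times J_1\subset\{v<h\}$ and $M_2\times J_2\subset\{v>h\}$. As in Step~3, $W$ is $B_M$ with both blocks replaced. The map $z/|z|$, extended over the two blocks, is a Morse open book with the stated critical points. After shrinking a collar as in (a), $M$ is a regular page of it.
\end{proof}

\appendix
\section{The sum is well defined}

We check that the choice of thick patches changes $W$ only by a diffeomorphism that fixes the cooriented hypersurface $M$. By symmetry it suffices to compare two positive thick patches $\tau^0,\tau^1$ in $W_1$.

\emph{They are joined by a path of thick patches.}
View $T$ as $B_P\cap\{v\ge0\}$. It can be shrunk into any neighbourhood of $P$ through self-embeddings fixing $P$. First push it inwards off $\{z=0\}$. In the coordinates $(x,\arg z)$, the rest of $T$ is $\{r_P<2\}\times[0,\pi]$, and we compress both factors. So it is enough to join $\tau^0$ to $\tau^1$ on a neighbourhood of $P$, where $T$ is $N\times[0,\infty)$.

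For $k=0,1$, extend $\tau^k$ to a diffeomorphism from a neighbourhood of $P\times0$ in $N\times\R$ onto a neighbourhood of $P$ in $W_1$. Its inverse $(a_k,b_k)$ has three properties:
\begin{itemize}
\item $(a_k,b_k)=(\mathrm{id},0)$ on $P$;
\item $db_k>0$ on positive normal vectors along $P$;
\item $b_k<0$ on $M_1\setminus P$, wherever it is defined.
\end{itemize}
Near $P$, interpolate between $a_0$ and $a_1$ along shortest geodesics, and between $b_0$ and $b_1$ linearly. The resulting maps $(a_s,b_s)$ have the same three properties. By the first two and compactness, they are diffeomorphisms near $P$, with inverses $\tau^s$ defined on a common neighbourhood of $P\times0$. By the third, the restriction of $\tau^s$ to $T$ meets $M_1$ only in $P$. This gives the path.

\emph{A path $\tau^s$ of thick patches does not change the sum.}
Isotopy extension gives an isotopy $\Theta_s$ of $W_1$ with $\Theta_s\tau^0=\tau^s$. Then $\Theta_1\cup\mathrm{id}$ identifies the two glued manifolds. Under this identification, the two embeddings of $M$ are joined by the isotopy $\Theta_s^{-1}|_{M_1}\cup\mathrm{id}_{M_2}$. It is smooth because it is smooth on the open sets $M_1\setminus A_2$ and $M_2\setminus A_1$. A second isotopy extension completes the argument. A change of the collars used in the gluing is realized by isotopies of the two pieces fixing their boundaries, and is handled in the same way.

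\begin{thebibliography}{99}

\bibitem{BG} S. Baader and C. Graf, \emph{Fibred links in $S^3$}, Expo. Math. 34 (2016), 423--435.

\bibitem{Et} J. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5 (2006), 103--141.

\bibitem{Ga1} D. Gabai, \emph{The Murasugi sum is a natural geometric operation}, Contemp. Math. 20 (1983), 131--143.

\bibitem{Ga2} D. Gabai, \emph{The Murasugi sum is a natural geometric operation II}, Contemp. Math. 44 (1985), 93--100.

\bibitem{GPS} A. Ghanwat, S. Pandit and A. Selvakumar, \emph{Murasugi sum of $k$-open books}, Indian J. Pure Appl. Math., doi:10.1007/s13226-023-00477-0.

\bibitem{GG} E. Giroux and N. Goodman, \emph{On the stable equivalence of open books in three-manifolds}, Geom. Topol. 10 (2006), 97--114.

\bibitem{Go} N. Goodman, \emph{Contact structures and open books}, PhD thesis, University of Texas at Austin, 2003.

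\bibitem{Hi} M. Hirsch, \emph{Differential topology}, Springer, 1976, Chapters 4 and 8.

\bibitem{KKKMN} H. Karimi, S. Kim, T. Kindred, M. Miller and P. Naylor, \emph{Spanning solids and Murasugi sum in dimension four}, arXiv:2607.10018.

\bibitem{LS} S. Lawande and K. Saha, \emph{Twist maps and codimension-1 spun embeddings}, arXiv:2509.06168.

\bibitem{Li} D. Lines, \emph{On odd-dimensional fibred knots obtained by plumbing and twisting}, J. London Math. Soc. (2) 32 (1985), 557--571.

\bibitem{Mu} K. Murasugi, \emph{On a certain subgroup of the group of an alternating link}, Amer. J. Math. 85 (1963), 544--550.

\bibitem{OP} B. Ozbagci and P. Popescu-Pampu, \emph{Generalized plumbings and Murasugi sums}, Arnold Math. J. 2 (2016), 69--119; arXiv:1412.2229.

\bibitem{St} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2 (1978), 55--60.

\end{thebibliography}

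\end{document}
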